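# Optimal grating and the lowest threshold of amplification in a current-carrying two-dimensional electron system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the lowest drift velocity at which any grating can turn a uniform two-dimensional electron system (2DES) with a dc current into a generator of electromagnetic waves. The 2DES is described hydrodynamically or kinetically. The grating may have any shape, thickness and density profile. Only its distance $D$ from the 2DES and a lower limit $\gamma_1$ on its relaxation rate are fixed, with $\gamma_1$ at most half of the rate $\gamma_2$ in the 2DES. We obtain an explicit velocity $v_*$ below which no grating gives an instability and the transmission coefficient cannot exceed $1+\gamma_1^2/\omega^2$. We then solve the scattering problem for a weakly modulated conducting sheet, without truncation, and show that its transmission diverges at a velocity arbitrarily close to $v_*$. In the kinetic model this converse is proved for $v_*\le v_F/\sqrt2$, where $v_F$ is the Fermi velocity. The optimal threshold vanishes with the loss in the grating. In the hydrodynamic model $v_*\simeq2s\sqrt{\gamma_1/\gamma_2}$ at small $\gamma_1$, where $s$ is the velocity of screened plasmons.

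## I. INTRODUCTION

Electrons moving past a grating radiate [1], and attempts to build a far infrared source on this effect in a 2DES date back to 1980 [2,3]. The obstacle has been the large drift velocity needed for a plasma instability [4].

Mikhailov [5] gave an analytic theory of the problem, keeping one mode in each grating strip. He showed that a grating of quantum wires with resonance frequency $\tilde\omega_{p1}$ gives strong amplification at

$$
v\approx\frac{\tilde\omega_{p1}+\omega_p(G_m)}{G_m}.\tag{1}
$$

Here $G_m$ is a reciprocal lattice vector and $\omega_p$ is the 2D plasmon frequency. His GaAs example operates near 0.75 THz at $v\approx1.4v_F$. The velocity (1) exceeds the plasmon phase velocity however clean the structure is, and a later graphene design [6] has the same restriction.

Lower thresholds have been sought mainly by changing the channel. Asymmetric contacts give the Dyakonov–Shur instability [7]. For a finite channel, Petrov and Svintsov [8] bounded the threshold within perturbation theory; they also noted that a periodic structure has no gain linear in the current. Channels with a modulated density were studied in Refs. [9,10], and amplification has been observed in such a channel in graphene [11]. Recently Terças, Figueiredo and Cosme [12] obtained an instability below the plasma velocity from a travelling modulation supplied by a second oscillator. They proposed this as a way around the high threshold of static plasmonic crystals.

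It is also long known that drifting carriers amplify a wave that travels more slowly than they do. This mechanism operates in acoustoelectric amplifiers [13], two-component plasmas [14], solid-state travelling wave devices [15], double layers [4,16] and sliding plates [17]. Those works treat particular geometries. To our knowledge, the lowest threshold that an arbitrary grating can provide has not been determined.

The aim of this paper is to determine it for a uniform channel, and to find a grating that reaches it. The gain mechanism is that of Refs. [13–17]. The new results are the bound for all gratings, the accompanying limit on transmission, and the proof that the bound is attained at normal incidence. Our method adapts the multiplier of Popov's stability criterion [18]. The weakly modulated sheet is the coupler known from the perturbative theory of plasmon absorption [19].

In Sec. II we derive a balance relation valid for every grating, and in Sec. III we obtain the bound from it. Section IV constructs the optimal grating. Section V gives limiting cases and estimates, and Sec. VI summarizes the results.

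## II. SCATTERING OF LIGHT ON A 2DES WITH AN ARBITRARY GRATING: GENERAL THEORY

### A. Model and approximations

A uniform 2DES with density $n_2$ and mass $m_2$ lies in the plane $z=D$ and drifts along $x$ with velocity $v$. A periodic grating occupies part of the half-space $z\le0$. The background dielectric constant $\epsilon$ is uniform.

As in Sec. III of Ref. [5], the period and thickness of the structure are much smaller than the wavelength of light. Harmonics with in-plane wave vector $\mathbf q\ne0$ are then electrostatic, and the uniform harmonic radiates. Fields vary as $e^{\lambda t}$, with $\lambda=-i\omega$.

**The 2DES.** Put $\mu=\lambda+iq_xv$ and $\nu=\mu+\gamma_2$. The dielectric function of the 2DES is

$$
\epsilon_{2D}=1+\frac{\omega_p^2}{\beta^2q^2+Z},\qquad \omega_p^2=\frac{2\pi n_2e^2q}{m_2\epsilon}.\tag{2}
$$

We treat two models together:

$$
\begin{aligned}
&\text{(H)}\quad Z=\mu\nu,\qquad \beta\ge0;\\
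&\text{(K)}\quad Z=\tfrac12\mu(\nu+S),\qquad S=\sqrt{\nu^2+q^2v_F^2},\qquad \beta=v_F/\sqrt2 .
\end{aligned}\tag{3}
$$

Model H is hydrodynamic, and at $\beta=0$ it is the model of Ref. [5]. Model K includes Landau damping. It follows from the Boltzmann equation with number-conserving relaxation [20] in the drifting frame (Appendix A).

The 2DES acts on the grating through the function introduced in Ref. [5],

$$
W(\mathbf q,\lambda)=1-\Big(1-\frac1{\epsilon_{2D}}\Big)e^{-2qD}=\frac{A+Z}{B+Z},\tag{4}
$$

where

$$
B=\beta^2q^2+\omega_p^2,\qquad C=\omega_p^2e^{-2qD},\qquad A=B-C .\tag{5}
$$

Thus $\sqrt B$ is the hydrodynamic plasmon frequency of the free 2DES, and $\sqrt A$ is the frequency under a continuous metal gate at $z=0$.

In both models ${\rm Re}(Z/\mu)\ge\gamma_2$ when ${\rm Re}\,\mu\ge0$. Hence $|B+Z|\ge\gamma_2|\mu|$, while $B+Z=B>0$ at $\mu=0$. It follows that $W$ is analytic for ${\rm Re}\,\lambda\ge0$ and that the 2DES alone is stable. At large $\lambda$, $W=1+O(\lambda^{-2})$.

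**The grating.** In the total electric field $\boldsymbol{\mathcal E}$, the displacement $\mathbf u(\mathbf r)$ of the grating carriers obeys

$$
m_1n_1(\mathbf r)\,[\lambda^2+\lambda\gamma(\mathbf r)]\,\mathbf u+\hat K\mathbf u=-en_1(\mathbf r)\,\boldsymbol{\mathcal E},\qquad \gamma(\mathbf r)\ge\gamma_1>0 .\tag{6}
$$

The profile $n_1(\mathbf r)\ge0$ is arbitrary. The Hermitian operator $\hat K\ge0$ describes pressure and binding forces. This class contains metal strips, quantum wires and dots, and multilayer gratings. Several carrier species can be included by summation.

We assume

$$
\gamma_1\le\gamma_2/2 .
$$

This case is natural, because only the 2DES is heated by the current. A grating with larger rates still belongs to the class with $\gamma_1=\gamma_2/2$, so our lower bounds apply to it too.

**The uniform harmonic.** Let $\mathbf E_0$ be the normally incident field. Let $\mathbf J_1$ and $\mathbf J_2$ be the mean in-plane ac currents of the grating and the 2DES. The uniform in-plane field, which equals the transmitted amplitude, is

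$$
\mathbf E=\mathbf E_0-\frac{2\pi}{c\sqrt\epsilon}(\mathbf J_1+\mathbf J_2),\qquad \mathbf J_2=\frac{n_2e^2\,\mathbf E}{m_2(\lambda+\gamma_2)} .\tag{7}
$$

The transmission coefficient is $T=|\mathbf E|^2/|\mathbf E_0|^2$. We also allow free modes with a nonzero Bloch vector. These have no uniform harmonic, and for them $\mathbf E=\mathbf E_0=0$.

### B. Balance relation

Let $\lambda\neq0$ and ${\rm Re}\,\lambda\ge0$. Angular brackets denote integration over $z$ and averaging over the plane. The grating has polarization $\mathbf P=-en_1\mathbf u$ and charge density $\rho=-\nabla\cdot\mathbf P$, and the field is $\boldsymbol{\mathcal E}=\mathbf E-\nabla\varphi$.

Multiplying Eq. (6) by $\mathbf u^*$ and integrating by parts gives

$$
\lambda^2M+\lambda\Gamma+K+\langle\rho^*\varphi\rangle=\frac{\mathbf J_1^*\cdot\mathbf E}{\lambda^*}.\tag{8}
$$

Here $M=\langle m_1n_1|\mathbf u|^2\rangle$, $\Gamma=\langle\gamma m_1n_1|\mathbf u|^2\rangle\ge\gamma_1M$, and $K=\langle\mathbf u^*\cdot\hat K\mathbf u\rangle\ge0$.

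For $z,z'\le0$ the Coulomb kernel of the harmonic $\mathbf q$, including the response of the 2DES, is

$$
\frac{2\pi}{\epsilon q}\Big\{\big[e^{-q|z-z'|}-e^{q(z+z')}\big]+We^{q(z+z')}\Big\}.
$$

The square bracket is proportional to the Dirichlet Green function of $-\partial_z^2+q^2$ on $z<0$, so it is a nonnegative kernel. The harmonic $\mathbf q=0$ contributes the nonnegative energy of a uniform field along $z$. Therefore

$$
\langle\rho^*\varphi\rangle=U+\sum_{\mathbf q\ne0}w_{\mathbf q}W(\mathbf q,\lambda),\qquad U\ge0,\qquad
w_{\mathbf q}=\frac{2\pi}{\epsilon q}\Big|\int\rho_{\mathbf q}(z)e^{qz}dz\Big|^2\ge0 .\tag{9}
$$

We now divide Eq. (8) by $\lambda+\gamma_1$ and take the real part. The terms that do not contain $W$ give

$$
M\,{\rm Re}\,\lambda+(\Gamma-\gamma_1M)\,{\rm Re}\frac{\lambda}{\lambda+\gamma_1}+(K+U)\,{\rm Re}\frac1{\lambda+\gamma_1}\ \ge\ M\,{\rm Re}\,\lambda .
$$

The right-hand side of Eq. (8) gives ${\rm Re}(\mathbf J_1^*\cdot\mathbf E/h)$, where $h=\lambda^*(\lambda+\gamma_1)$. We may add to it the quantity

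$$
{\rm Re}\frac{\mathbf J_2^*\cdot\mathbf E}{h}=\frac{m_2|\mathbf J_2|^2}{n_2e^2|\lambda|^2}\,{\rm Re}\Big[\lambda+(\gamma_2-\gamma_1)\frac{\lambda}{\lambda+\gamma_1}\Big]\ge0 .
$$

Using Eq. (7), we obtain

$$
M\,{\rm Re}\,\lambda+\sum_{\mathbf q\ne0}w_{\mathbf q}\,{\rm Re}\,F_{\mathbf q}(\lambda)\ \le\ \frac{c\sqrt\epsilon}{2\pi}\,{\rm Re}\frac{(\mathbf E_0-\mathbf E)^*\cdot\mathbf E}{h},\tag{10}
$$

where

$$
F_{\mathbf q}(\lambda)=\frac{W(\mathbf q,\lambda)}{\lambda+\gamma_1},\qquad {\rm Re}\,h=|\lambda|^2+\gamma_1{\rm Re}\,\lambda>0 .
$$

The shape and density of the grating enter the left-hand side of Eq. (10) only through the nonnegative numbers $M$ and $w_{\mathbf q}$. No expansion of the field inside the grating has been made.

## III. LOWER BOUND ON THE THRESHOLD

### A. Critical velocity

At a real frequency $\mu=iy$, where $y=q_xv-\omega$. We write

$$
Z=i\eta y-\kappa y^2 .
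$$

In model H, $\eta=\gamma_2$ and $\kappa=1$. In model K, $\eta=(\gamma_2+{\rm Re}\,S)/2$ and $\kappa=(1+\gamma_2/{\rm Re}\,S)/2$. In both models $\eta$ and $\kappa$ are even in $y$, and (Appendix A)

$$
0<\kappa\le1,\qquad \gamma_2\le\eta\le\eta_0(q)\equiv\eta|_{y=0}.
$$

Equation (4) gives

$$
W=\frac{N+iC\eta y}{|B+Z|^2},\qquad N=(A-\kappa y^2)(B-\kappa y^2)+\eta^2y^2 .\tag{11}
$$

For $y>0$ we define

$$
f(q,y)=y+\gamma_1\frac{{\rm Re}\,W}{{\rm Im}\,W}=y+\frac{\gamma_1N}{C\eta y},\qquad
\boxed{\,v_*=\min_{q>0,\ y>0}\frac{f(q,y)}{q}\,}\tag{12}
$$

We need three properties of $f$. Put $r=\gamma_1\kappa/\eta$, so that $r\le1/2$. Since $N=|A+Z|^2+C(A-\kappa y^2)$, the function $f$ is a sum of positive terms:

$$
f=(1-r)y+\frac{\gamma_1A}{\eta y}+\frac{\gamma_1|A+Z|^2}{C\eta y}.\tag{13}
$$

*First, the minimum exists.* Using $|A+Z|\ge\eta y$ and $A/C\ge e^{2qD}-1$ in Eq. (13), we get

$$
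f\ge\frac y2+2\gamma_1\sqrt{e^{2qD}-1}.\tag{14}
$$

Thus $f/q$ diverges as $q\to0$ and as $q\to\infty$. On a compact range of $q$ it also diverges as $y\to0$ and as $y\to\infty$.

*Second,*

$$
f\le\beta q\quad\text{implies}\quad{\rm Re}\,W>0.\tag{15}
$$

Indeed, $N\le0$ requires $y>y_0\equiv\sqrt{A/\kappa}$. Equation (13) then gives $f>(1-r)y+ry_0^2/y\ge y_0\ge\beta q$.

*Third, in model H the minimum over $y$ is explicit.* Here $r=\gamma_1/\gamma_2$, and

$$
f=\frac rC\Big(y^3+py+\frac{AB}y\Big),\qquad p=\gamma_2^2-A-B+\frac Cr .
$$

This function is strictly convex in $y$, and its minimum gives

$$
v_*=\min_q\frac{2ry_q(2y_q^2+p)}{qC},\qquad y_q^2=\frac{\sqrt{p^2+12AB}-p}{6}.\tag{16}
$$

At $y=\sqrt A$ we have $\partial_yf=1-2r+r\gamma_2^2/C>0$. Hence $y_q<\sqrt A$, and $N>0$ at the minimum.

Consequently, ${\rm Re}\,W>0$ at every minimum point of Eq. (12). This is always true in model H, and it is true in model K whenever $v_*\le\beta$.

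### B. Absence of generation below $v_*$

At a real frequency,

$$
{\rm Re}\,F_{\mathbf q}=\frac{\Phi}{\omega^2+\gamma_1^2},\qquad
\Phi=\gamma_1{\rm Re}\,W-\omega\,{\rm Im}\,W=|{\rm Im}\,W|\,\big[f(q,|y|)-q_xv\,{\rm sgn}\,y\big].\tag{17}
$$

At $y=0$ the last form is replaced by $\Phi=\gamma_1A/B>0$.

Let $v\le v_*$. Then ${\rm Re}\,F_{\mathbf q}\ge0$ on the whole imaginary $\lambda$ axis, for every $\mathbf q$. The function $F_{\mathbf q}$ is analytic in the right half-plane and vanishes at infinity. By the minimum principle for harmonic functions, ${\rm Re}\,F_{\mathbf q}\ge0$ throughout that half-plane.

Consider a free mode, $\mathbf E_0=0$, with ${\rm Re}\,\lambda>0$. The right-hand side of Eq. (10) is nonpositive, so $M=0$ and the grating is at rest. The 2DES alone has no growing mode, so no such mode exists.

Next consider an incident wave of real frequency $\omega\ne0$. The left-hand side of Eq. (10) is nonnegative, which gives $|\mathbf E|^2\,{\rm Re}\,h\le|\mathbf E_0||\mathbf E||h|$ with $h=\omega^2+i\omega\gamma_1$. We have proved the following.

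*For $v\le v_*$, no grating of the class (6) has a growing mode at any Bloch vector, and every such grating obeys*

$$
T(\omega)\le1+\frac{\gamma_1^2}{\omega^2}.\tag{18}
$$

At 0.75 THz and $\gamma_1=3.25\times10^{10}\ {\rm s}^{-1}$, Eq. (18) allows a gain of less than $5\times10^{-5}$.

## IV. AMPLIFICATION OF WAVES BY THE OPTIMAL GRATING

### A. Transmission through a modulated sheet

Take a thin sheet at $z=0$ with $\hat K=0$, relaxation rate $\gamma_1$, and areal density

$$
n_1(x)=\frac{\bar n}{1+2\delta\cos Gx},\qquad 0<\delta<\tfrac12 .\tag{19}
$$

Let $\mathbf E_0$ point along $x$, and define

$$
\omega_1^2=\frac{2\pi\bar ne^2G}{m_1\epsilon},\qquad
\xi_1=\frac{2\pi\bar ne^2}{m_1c\sqrt\epsilon\,(\lambda+\gamma_1)},\qquad
\xi_2=\frac{2\pi n_2e^2}{m_2c\sqrt\epsilon\,(\lambda+\gamma_2)} .
$$

Write $W_m$ and $F_m$ for the values at $\mathbf q=(mG,0)$. For $m\ne0$, a current harmonic $j_m$ produces in the sheet the field $-2\pi|m|G\,W_mj_m/(\epsilon\lambda)$.

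The resistivity of the sheet contains only three harmonics. Ohm's law and Eq. (7) therefore give

$$
d_mj_m+\delta\,(j_{m-1}+j_{m+1})=
\begin{cases}\dfrac{c\sqrt\epsilon}{2\pi}\dfrac{\xi_1E_0}{1+\xi_2},&m=0,\\[2mm]0,&m\ne0,\end{cases}\tag{20}
$$

where

$$
d_0=1+\frac{\xi_1}{1+\xi_2},\qquad d_m=1+\frac{|m|\omega_1^2F_m}{\lambda}\quad(m\ne0).
$$

Eliminating all harmonics except $j_0$ and $j_1$, we find the exact transmission amplitude

$$
\frac E{E_0}=\frac1{1+\xi_2}-\frac{\xi_1}{(1+\xi_2)^2}\Big(\frac1{Q_-}+\frac{\delta^2}{Q_-^2\,\Delta}\Big),\qquad
\Delta=d_1-\frac{\delta^2}{Q_-}-\frac{\delta^2}{Q_+},\tag{21}
$$

with

$$
Q_-=d_0-\cfrac{\delta^2}{d_{-1}-\cfrac{\delta^2}{d_{-2}-\cdots}},\qquad
Q_+=d_2-\cfrac{\delta^2}{d_3-\cfrac{\delta^2}{d_4-\cdots}} .
$$

Suppose that $d_m\neq0$ for all $m\ne1$ at some point $(\lambda,v)$. Since $|d_m|\to\infty$ as $|m|\to\infty$, there is a neighbourhood in which $|d_m|\ge d>0$ for all $m\neq1$.

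For $\delta<d/2$ the fractions converge there to analytic functions with $|Q_\pm|\ge d/2$. Thus $\Delta=d_1+O(\delta^2)$, and the same estimate holds for derivatives. The free modes in this neighbourhood are the zeros of $\Delta$, and each is a pole of Eq. (21).

### B. Threshold of the sheet

In model K we now assume $v_*\le\beta$. Let $(q_*,y_*)$ be a minimum point of Eq. (12) with the largest $q_*$, and let $W_*$ be the value of $W$ there. We choose

$$
G=q_*,\qquad \omega_1^2=\frac{\omega_*^2}{{\rm Re}\,W_*},\qquad
\omega_*=q_*v_*-y_*=\gamma_1\frac{{\rm Re}\,W_*}{{\rm Im}\,W_*}>0 .\tag{22}
$$

This fixes the period and density of the sheet. Since $\omega_*(\omega_*+i\gamma_1)=\omega_1^2W_*$, we have $d_1=0$ at $\lambda_*=-i\omega_*$, $v=v_*$.

**The other $d_m$ do not vanish at this point.** For $|m|\ge2$, the choice of $q_*$ gives ${\rm Re}\,F_m>0$. For $m=-1$, Eq. (17) shows that ${\rm Re}\,F_{-1}\geq0$. Equality would require a minimum point with $y=q_*v_*+\omega_*>f$, and hence ${\rm Re}\,W<0$, which Sec. III A excludes. So ${\rm Re}(\lambda d_m)>0$ for $m\ne0,1$. Finally, $d_0\ne0$ because ${\rm Re}(1+\xi_1+\xi_2)>0$.

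**The zero of $d_1$ is simple.** At $v=v_*$ the function ${\rm Re}\,F_1$ is nonnegative in the right half-plane and vanishes at $\lambda_*$. By the Cauchy–Riemann equations, $F_1'=\partial_\lambda F_1(\lambda_*)$ is real and nonnegative. Therefore $\partial_\lambda(\lambda d_1)=1+\omega_1^2F_1'\ge1$.

**The zero crosses the axis with nonzero slope.** At the minimum $\partial_yf=0$, so Eq. (17) gives $\partial_v\Phi=-q_*{\rm Im}\,W_*$. The root of $\lambda+\omega_1^2F_1=0$ thus satisfies

$$
{\rm Re}\,\frac{d\lambda}{dv}=\frac{q_*\gamma_1\omega_*}{(\omega_*^2+\gamma_1^2)(1+\omega_1^2F_1')}>0 .\tag{23}
$$

By the implicit function theorem, for small $\delta$ the function $\Delta$ has exactly one zero near $\lambda_*$. It enters the right half-plane at a velocity $v_\delta$ and a frequency $\omega_\delta$ given by

$$
v_\delta=v_*+O(\delta^2),\qquad \omega_\delta=\omega_*+O(\delta^2).\tag{24}
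$$

Since $\partial_v\Delta\ne0$, Eq. (21) gives

$$
T(\omega_\delta)\propto\frac{\delta^4}{(v_\delta-v)^2}\to\infty\qquad\text{as }v\to v_\delta .\tag{25}
$$

For $v$ just above $v_\delta$, the mode grows and radiates along the normal.

**No other mode with the period of the grating grows earlier.** For $v\le v_*$ this was proved in Sec. III. For $v$ slightly above $v_*$, the choice of $q_*$ and Eq. (14) keep ${\rm Re}\,F_m\ge0$ for all $|m|\ge2$. By Eq. (10), a growing mode then needs ${\rm Re}\,F_1<0$ or ${\rm Re}\,F_{-1}<0$. These two cases are complex conjugates, so it suffices to consider the first.

At large $|\lambda|$ we have ${\rm Re}\,F_1>0$, uniformly for $v$ near $v_*$. At $v=v_*$, the function ${\rm Re}\,F_1$ vanishes only at the axis points corresponding to minima of $f(q_*,y)$. A growing mode must therefore lie near one of these points, where it is a zero of $\Delta$.

In model H there is one such point, $\lambda_*$. In model K there are finitely many, because $f$ is analytic in $y$ and diverges at both ends. Those with $d_1\neq0$ carry no mode at small $\delta$. The preceding argument applies to each of the others, and we take the smallest $v_\delta$.

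Together with Sec. III, this proves the main result.

*The infimum of the generation threshold over all gratings of the class (6) equals $v_*$. Below it the transmission obeys Eq. (18). The sheet (19), (22) gives unbounded amplification of a normally incident wave at velocities arbitrarily close to it.*

The difference from Ref. [5] has a simple interpretation. The dipole mode of a wire array is a standing wave, and its backward harmonic is absorbed by the 2DES. The mode of the sheet is a slow travelling wave, with a backward admixture of order $\delta^2$. It needs no resonance with the plasmon of the 2DES.

### C. Generation at a prescribed frequency

For a given $\omega>0$ define

$$
v_*(\omega)=\inf\Big\{\frac{\omega+y}{q}\ :\ q,y>0,\ \ f(q,y)<\omega+y\Big\},\tag{26}
$$

and suppose that $v_*(\omega)<\beta$. *Then $v_*(\omega)$ is the infimum of the velocities at which some grating sustains a radiating oscillation of frequency $\omega$. Below it, Eq. (18) holds at that frequency.*

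Let $v<v_*(\omega)$. For $y>0$, a negative $\Phi$ would mean $f<q_xv=\omega+y$, contradicting Eq. (26). For $y<0$ it would mean $f(q,|y|)<\beta q$. Then ${\rm Re}\,W>0$ by Eq. (15), and $\Phi=\gamma_1{\rm Re}\,W+\omega|{\rm Im}\,W|>0$, again a contradiction. Hence $\Phi\ge0$ for all $\mathbf q$. Equation (10) now gives Eq. (18), and it gives $\mathbf E=0$ when $\mathbf E_0=0$.

Conversely, there are velocities $v<\beta$ arbitrarily close to $v_*(\omega)$ for which the set

$$
\mathcal Q=\{q>0:\ \Phi<0\text{ at }\mathbf q=(q,0)\}
$$

is nonempty. This set is bounded by Eq. (14), and ${\rm Re}\,W>0$ on it by Eq. (15). Choose $G\in\mathcal Q$ with $2G>\sup\mathcal Q$. Give the sheet the parameters

$$
\omega_1^2=\frac{\omega^2}{{\rm Re}\,W_1},\qquad \gamma'=\omega\frac{{\rm Im}\,W_1}{{\rm Re}\,W_1}>\gamma_1 ,
$$

where $\gamma'$ replaces $\gamma_1$ in Sec. IV A. Then $d_1=0$.

If another $d_m$ with $m\ne0$ vanished, we would have $\Phi=(\gamma_1-\gamma'){\rm Re}\,W_m<0$ for that harmonic. This is impossible for $m<0$, where $y<0$, and for $m\ge2$, where $mG\notin\mathcal Q$.

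The derivatives of $\omega_1^2W_1-\omega(\omega+i\gamma')$ with respect to $\omega_1^2$ and $\gamma'$ are $W_1$ and $-i\omega$. They are linearly independent over the reals. An $O(\delta^2)$ change of the two parameters therefore makes $\Delta=0$ exactly at the given $\omega$ and $v$. This proves the statement. It makes no claim about the stability of this sheet at other frequencies.

## V. LIMITING CASES AND ESTIMATES

### A. Grating with small loss

For a fixed 2DES, Appendix B shows that

$$
\lim_{\gamma_1\to0}\frac{v_*^2}{\gamma_1}=\inf_q\frac{4AB}{C\eta_0q^2}.\tag{27}
$$

Thus $v_*\propto\sqrt{\gamma_1}$ in both models. In particular, the condition $v_*\le\beta$ of model K holds for small $\gamma_1$. In model H the infimum is reached as $q\to0$, and

$$
v_*\simeq2s\sqrt{\frac{\gamma_1}{\gamma_2}},\qquad s^2=\beta^2+\frac{4\pi n_2e^2D}{m_2\epsilon}.\tag{28}
$$

The threshold can therefore be an arbitrarily small fraction of the plasma velocity, whereas the velocity (1) stays above it.

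### B. Strongly collisional 2DES

The minimum of $\sqrt{e^x-1}/x$ over $x>0$ is about 1.243. Equation (14) therefore gives

$$
v_*>4.9\,\gamma_1D\tag{29}
$$

for every density and mobility of the 2DES with $\gamma_2\ge2\gamma_1$.

This dependence on $\gamma_1D$ is attained. In model H with $\beta=0$, take $y=\sqrt{AB}/\gamma_2$ and let $\gamma_2\to\infty$. Then $f\to2\gamma_1\sqrt{AB}/C$. At $qD=0.32$ this gives $v_*<8.2\,\gamma_1D$ for large $\gamma_2$.

### C. Comparable relaxation rates

In model H at $\gamma_1=\gamma_2/2$, Eq. (13) gives $f>(y+A/y)/2\ge\sqrt A$. Hence any instability of a grating with $\gamma(\mathbf r)\ge\gamma_2/2$ involves a harmonic for which $v>\sqrt A/q$. The drift must outrun the screened plasmon at that wave number.

The amplifier examples of Ref. [5] use either equal rates or a metal grating, so they fall in this class. No change of shape could have removed this restriction.

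### D. Estimates for GaAs

We use the channel of Ref. [5]: $n_2=6\times10^{10}\ {\rm cm^{-2}}$, $m_2=0.067m_0$, $\epsilon=12.8$ and $v_F=1.06\times10^7$ cm/s. That paper quotes relaxation rates of $3.25\times10^{10}\ {\rm s^{-1}}$ at low field and $1.3\times10^{11}\ {\rm s^{-1}}$ at high field, and it uses the larger one for both layers. We take the low-field value for $\gamma_1$, since the grating carries no dc current.

The table results from direct substitution of the listed points $(q,y)$. The first two rows give upper bounds on $v_*$ from Eq. (12). The third gives an upper bound on $v_*(\omega)$ from Eq. (26).

| Model | $D$ (nm) | $\gamma_2$ (s$^{-1}$) | $q$ (cm$^{-1}$) | $y$ (s$^{-1}$) | $\omega/2\pi$ (THz) | $v/v_F$ | $\sqrt B/(qv_F)$ |
|---|---|---|---|---|---|---|---|
| H, $\beta=0$ | 20 | $1.3\times10^{13}$ | $3\times10^5$ | $4.2\times10^{11}$ | 0.075 | 0.28 | 1.8 |
| K | 10 | $1.3\times10^{11}$ | $5\times10^5$ | $1.4\times10^{12}$ | 0.23 | 0.54 | 1.6 |
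| K | 10 | $1.3\times10^{11}$ | $1\times10^6$ | $2.2\times10^{12}$ | 0.75 | 0.65 | 1.2 |

The first row shows the effect within the model of Ref. [5], with a deliberately resistive channel.

The second row corresponds to a period of 126 nm and $\bar n/m_1\approx0.053\,n_2/m_2$. For holes of mass $0.4m_0$ this means $\bar n\approx1.9\times10^{10}\ {\rm cm^{-2}}$. Their Fermi velocity is about one third of the wave velocity, so semiclassical Landau damping in the sheet is absent.

The third row has the frequency and nearly the wave number of the example in Ref. [5], with half its spacer thickness. The drift velocity is less than half as large. As in that example, $q$ exceeds the Fermi wave number, so this row is only a semiclassical estimate. Exchange and correlation are neglected in all rows.

## VI. SUMMARY

We have minimized the threshold of a uniform, current-carrying 2DES over all gratings of the class (6). The minimum is Eq. (12), which reduces to Eq. (16) in the hydrodynamic model. The results lead to the following design rules.

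1. **The grating should have much lower loss than the 2DES.** The threshold scales as $\sqrt{\gamma_1}$. In the hydrodynamic model, a grating with rates above $\gamma_2/2$ is always limited by the screened plasma velocity.

2. **A weakly modulated continuous sheet is optimal.** Its period and density are given by Eq. (22). No pattern of wires or dots with the same loss and distance has a threshold below $v_*$.

3. **Dissipation in the 2DES can be useful.** Collisions or Landau damping in the drifting layer supply the gain, so the highest mobility need not give the lowest threshold.

4. **The spacer should be thin.** Equation (29) limits the threshold for every channel considered here.

5. **A low threshold costs frequency,** because $\omega<qv$. Equation (26) gives the exact trade-off when $v_*(\omega)<\beta$.

These statements concern the linear response of an infinite structure with a uniform channel and a Doppler-shifted response. Interlayer drag is neglected. Channels with a modulated density [9–11], contact instabilities [7,8] and travelling modulations [12] lie outside this class.

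Two further limitations apply to the optimal sheet. Its resonance is narrow when $\delta$ is small. Also, nonradiative modes with a nonzero Bloch vector may begin to grow within the $O(\delta^2)$ interval between $v_*$ and $v_\delta$. Their competition with the radiating mode in a finite device is not addressed here.

## APPENDIX A: KINETIC RESPONSE

In the drifting frame, let $g(\theta)$ be the energy shift of the Fermi circle produced by a potential energy $V$. Let $\bar g$ be its angular average. The kinetic equation is

$$
(\nu+iqv_F\cos\theta)\,g=\gamma_2\bar g-iqv_F\cos\theta\;V .
$$

The angular average of $(\nu+iqv_F\cos\theta)^{-1}$ is $1/S$, with ${\rm Re}\,S>0$. Hence

$$
-\frac V{\bar g}=\frac{S-\gamma_2}{S-\nu}=1+\frac{\mu(S+\nu)}{q^2v_F^2}.
$$

The density response is $\delta n=2n_2\bar g/(m_2v_F^2)$. Inserting it in $\epsilon_{2D}=1-(2\pi e^2/\epsilon q)\,\delta n/V$ gives Eqs. (2) and (3).

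Write $S=S'+iS''$ and $\nu=\nu'+i\nu''$, with $\nu'>0$. Then

$$
S'S''=\nu'\nu'',\qquad S'^2-S''^2=\nu'^2-\nu''^2+q^2v_F^2 .
$$

If $S'<\nu'$, the first relation gives $|S''|\ge|\nu''|$, which contradicts the second. Thus $S'\ge\nu'$, and ${\rm Re}(Z/\mu)\ge\gamma_2$ for ${\rm Re}\,\mu\ge0$.

At $\mu=iy$ we have $S''=\gamma_2y/S'$, which gives the stated $\eta$ and $\kappa$. Moreover,

$$
S'^2=\gamma_2^2+q^2v_F^2-y^2\Big(1-\frac{\gamma_2^2}{S'^2}\Big)\le\gamma_2^2+q^2v_F^2 ,
$$

which proves $\eta\le\eta_0$.

## APPENDIX B: THE LIMIT OF SMALL LOSS

Fix $q$ and take $y=(\gamma_1AB/C\eta_0)^{1/2}$. As $\gamma_1\to0$ we have $f/2y\to1$. This proves the upper bound in Eq. (27) and shows that $v_*=O(\gamma_1^{1/2})$.

At a minimum point, Eq. (14) gives

$$
y\le2qv_*,\qquad \frac{\sqrt{e^{2qD}-1}}{q}\le\frac{v_*}{2\gamma_1}.
$$

Hence $qD=O(\ln\gamma_1^{-1})$. Since $A/q^2\ge{\rm const}/(1+qD)$, it follows that $y^2/A=O(\gamma_1\ln\gamma_1^{-1})\to0$.

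For $y^2<A$ we have $N\ge(1-y^2/A)^2AB$. Together with $\eta\le\eta_0$, this gives

$$
f\ge2\Big(1-\frac{y^2}A\Big)\sqrt{\frac{\gamma_1AB}{C\eta_0}},
$$

which proves the lower bound in Eq. (27).

In model H, $\eta_0=\gamma_2$. With $x=2qD$,

$$
\frac{AB}{Cq^2}\ge\frac{Ae^x}{q^2}=\beta^2e^x+(s^2-\beta^2)\frac{e^x-1}x\ge s^2 .
$$

The left-hand side tends to $s^2$ as $q\to0$, which gives Eq. (28).
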